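# Prescribed angles in sets of more than half dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Borel set in $\mathbb R^n$ of Hausdorff dimension greater than $n/2$ contains three points forming a right angle. This is sharp, and was open in all odd dimensions. We also prove that dimension greater than $(n+1)/2$ guarantees every angle in $(0,\pi)$, where the previous bound was $n-1$. For $n\equiv 6\pmod 8$, the exact threshold for containing all these angles is $n/2$.

## 1. Introduction

A set *contains the angle* $\alpha$ if it contains distinct points $x,y,z$ with $\angle(y-x,z-x)=\alpha$. For $n\ge2$ put
$$C(n,\alpha)=\sup\{\dim A:\ A\subset\mathbb R^n\text{ is Borel and does not contain the angle }\alpha\},$$
where $\dim$ is Hausdorff dimension. Keleti raised the problem of determining $C(n,\alpha)$; it is Question 1.1 of Harangi, Keleti, Kiss, Maga, Máthé, Mattila and Strenner [H]. To my knowledge, the best previous results are these.

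* $C(n,\alpha)\le n-1$, with equality if $n=2$ or $\alpha\in\{0,\pi\}$. Also $C(n,\pi/2)\le\lceil n/2\rceil$ [H].
* $C(n,\pi/2)\ge n/2$. In general $C(n,\alpha)\ge n/8$, and $C(n,\alpha)\ge n/4$ if $\cos^2\alpha\in\mathbb Q$ (Máthé [M]).
* The set of angles has positive Lebesgue measure above dimension $(n+1)/2$ (Iosevich, Mourgoglou and Palsson [IMP]). The preprint [IP] lowers this threshold to $n/2$. These results do not produce any particular angle.

**Theorem 1.** *For every $n\ge2$, $C(n,\pi/2)=n/2$.*

**Theorem 2.** *Let $A\subset\mathbb R^n$ be Borel, $n\geq2$.*

1. *If $\dim A>(n+1)/2$, then $A$ contains every angle in $(0,\pi)$.*
2. *If $n\equiv6\pmod 8$ and $\dim A>n/2$, then $A$ contains every angle in $(0,\pi)$.*
3. *If $n$ is even and $n/2<\dim A\le (n+1)/2$, then the set of angles not contained in $A$ has dimension at most $n/2+1-\dim A$. In particular, $A$ contains almost every angle.*

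Theorem 1 is new for all odd $n$, and Theorem 2 is new for all $n\ge4$. Together they give
$$\frac n2\le\sup_{0<\alpha<\pi}C(n,\alpha)\le\frac{n+1}2,$$
with equality on the left when $n\equiv6\pmod 8$. We do not determine the individual values $C(n,\alpha)$ for the other angles.

**Method.** The main idea comes from the work of Dąbrowski, Goering and Orponen [DGO] on $s$-Nikodým sets. Suppose each point of a set carries a measure on directions. After a suitable blow-up, these measures are nearly independent of the point at a fixed resolution ("tightness"). This yields many approximate incidences, and a Sobolev estimate turns them into exact incidences. Cohen, Pohoata and Zakharov [CPZ] independently found a related scheme.

For Theorem 1 we carry this out for hyperplanes, and combine it with a radial projection theorem of Ren [R]. The case $n=2$ of the next statement is the main theorem of [DGO].

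**Theorem 3.** *Let $1<s\le n$ and let $K\subset\mathbb R^n$ be compact. For $\mathcal H^s$-almost every $x\in K$, the set*
$$E_x=\{\theta\in S^{n-1}:K\cap(x+\theta^\perp)=\{x\}\}$$
*has dimension at most $n-s$.*

For other angles, hyperplanes become cones, and Cauchy–Schwarz no longer supplies approximate incidences for a fixed axis. We use instead a positivity property of the angle between $y-x$ and $y'-x'$ for *four* independent points (Lemma 5.1). Two applications of tightness relate four points to three. The condition modulo 8 comes from a sign in the Fourier transform of a cone.

## 2. Notation and quoted results

Write $S=S^{n-1}$, $\mathbb B=B(0,1)$ (balls are closed), and $\pi_x(y)=(y-x)/|y-x|$. The image of a measure $\mu$ under $\pi_x$ is $\pi_x\mu$, and $\|\mu\|$ is its total variation. We use $\hat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$. Planes are affine.

A measure is *$(t,N)$-Frostman* if $\mu(B(x,r))\le Nr^t$ for all $x$ and $r>0$. It is *$t$-Frostman* if this holds for some $N$. Implicit constants may depend on $n$, exponents, Frostman constants and the angles under consideration, but never on the scale $\delta$.

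Facts (F1)–(F3) are standard; see [Ma1, Ma2].

**(F1)** An analytic set of positive $\mathcal H^s$ measure contains a compact $K$ for which $\mu=\mathcal H^s|_K$ is nonzero and $s$-Frostman. For $\mu$-almost every $x$, there are arbitrarily small $r$ with $\mu(B(x,r))\ge r^s/2$.

Call such radii *good*. The *blow-up* $\mu_{x,r}$ is the image of $\mu|_{B(x,r)}/\mu(B(x,r))$ under $y\mapsto(y-x)/r$. Blow-ups at good radii are $s$-Frostman probability measures on $\mathbb B$ with a common constant.

**(F2)** If $\mu$ is a Radon measure and $X$ is any set, then $\mu^*(X\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$, for $\mu$-almost every $x\in X$. (Apply the density theorem to a Borel hull of $X$.) We call such $x$ density points of $X$.

**(F3)** If $\mu$ is $s$-Frostman on $\mathbb B$ and $|f|\le1$, then $\int_{|\xi|\le R}|\widehat{f\mu}|^2\lesssim R^{n-s}$ for $R\ge1$.

**(F4)** [H] For $k\ge2$, a Borel subset of a $k$-plane with dimension greater than $k-1$ contains every angle.

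We also use two results of Ren.

**(R1)** [R, Theorem 1.1] If $X,Y\subset\mathbb R^n$ are Borel sets of dimension at most $k$, and $X$ is not contained in a $k$-plane, then
$$\sup_{x\in X}\dim\pi_x(Y\setminus\{x\})\ge\min(\dim X,\dim Y).$$

**(R2)** ([R, Theorem 1.13], in the form of [DORZ, Theorem 3.1].) Let $k\in\{1,\dots,n-1\}$, $k-1<d\le k$ and $\eta_0,\epsilon_0,N>0$. There are $\eta_1,C>0$ with the following property.

Let $\nu_1,\nu_2$ be $(d,N)$-Frostman probability measures on $\mathbb B$ with supports at distance at least $1/N$, and let $0<\delta<r<1$. Let $\mathcal A$ be the set of pairs $(x,y)$ lying together in the $r$-neighbourhood $H$ of some $k$-plane with $(\nu_1+\nu_2)(H)\ge\delta^{\eta_0}$. Then there is a Borel set $\mathcal B$ with $(\nu_1\times\nu_2)(\mathcal B)\le C\delta^{\eta_1}$ such that
$$\nu_2\{y\in T:(x,y)\notin\mathcal A\cup\mathcal B\}\le C\delta^{d-\epsilon_0}r^{-(d-k+1)}$$
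for every $x\in\operatorname{spt}\nu_1$ and every $\delta$-tube $T$ through $x$.

## 3. Hyperplanes and right angles

Fix an even Schwartz function $\phi\ge0$ on $\mathbb R$ with $\int\phi=1$, $\operatorname{spt}\hat\phi\subset[-1,1]$ and $\phi>0$ on $[-1,1]$. Put $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$ and
$$R_\delta\mu(\theta,p)=\int\phi_\delta(p-y\cdot\theta)\,d\mu(y),\qquad(\theta,p)\in S\times\mathbb R.$$

**Proposition 3.1.** *Let $s\le n$, $0<t\le n-1$ and $s+t>n$. Let $\mu$ be an $(s,N)$-Frostman probability measure on $\mathbb B$, and $(\sigma_x)$ a Borel family of $(t,N)$-Frostman probability measures on $S$. Let $\mathfrak m$ be the image of $d\sigma_x(\theta)\,d\mu(x)$ under $(x,\theta)\mapsto(\theta,x\cdot\theta)$. There is $\epsilon=\epsilon(n,s,t)>0$ such that, for $0\le\mu'\le\mu$ and $0<\delta'<\delta\le1$,*
$$\|R_\delta\mu'-R_{\delta'}\mu'\|_{L^1(\mathfrak m)}\lesssim\delta^\epsilon.$$

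*Proof.* Take a smooth dyadic partition $1=\sum_{j\ge0}\beta_j$ on $\mathbb R$. Here $\beta_0$ is supported in $|r|\le2$, and $\beta_j$ in $2^{j-1}\le|r|\le2^{j+1}$ for $j\geq1$. Put
$$g_j(\theta,p)=\frac1{2\pi}\int\beta_j(r)\widehat{\mu'}(r\theta)e^{irp}\,dr.$$
Then $R_\delta\mu'=\sum_{2^{j-1}<1/\delta}\phi_\delta*g_j$, with convolution in $p$.

Derivatives of $\widehat{\mu'}$ are Fourier transforms of measures dominated by $\mu$. So Plancherel in $p$, polar coordinates and (F3) give
$$\|\nabla^lg_j\|_{L^2(S\times\mathbb R)}^2\lesssim2^{2jl}2^{j(1-s)},\qquad0\le l\le n.$$
Partition the $n$-dimensional manifold $S\times\mathbb R$ into Borel cells $Q$ of diameter at most $2^{-j-1}$, whose $2^{-j}$-neighbourhoods have bounded overlap. Sobolev embedding at scale $2^{-j}$ gives, uniformly in $v\in\mathbb R$,
$$\sum_Q\sup_{(\theta,p)\in Q}|g_j(\theta,p-v)|^2\lesssim2^{j(n+1-s)}.\tag{3.1}$$

For any $(\theta,p)\in Q$, the Frostman condition on $\sigma_x$ gives
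$$\mathfrak m(Q)\lesssim2^{-jt}\mu\{x:|x\cdot\theta-p|\le2^{-j}\}\lesssim2^{-j(t+1)}R_{2^{-j}}\mu(\theta,p).$$
Set $M_j=\int R_{2^{-j}}\mu\,d\mathfrak m<\infty$. Integrating the last inequality against $\mathfrak m$ yields $\sum_Q\mathfrak m(Q)^2\lesssim2^{-j(t+1)}M_j$. By (3.1) and Cauchy–Schwarz, for every $\delta>0$,
$$\|\phi_\delta*g_j\|_{L^1(\mathfrak m)}\lesssim2^{-j(s+t-n)/2}M_j^{1/2}.\tag{3.2}$$

Take $\mu'=\mu$ and $\delta=2^{-J}$, and sum over $j\le J$. This gives $M_J\lesssim\max_{j\le J}M_j^{1/2}$ for every $J$, and hence $\sup_jM_j\lesssim1$.

Return to general $\mu'$. Since $\|\partial_pg_j\|_\infty\lesssim2^{2j}$, (3.2) bounds the norm in the statement by a constant times
$$\sum_j\min(\delta2^{2j},2^{-j(s+t-n)/2})\lesssim\delta^\epsilon.\qquad\square$$

**Proof of Theorem 3.** The set $\{(x,\theta)\in K\times S:\theta\in E_x\}$ is Borel, since its complement in $K\times S$ is $\sigma$-compact. For fixed $t,N$, consider the pairs $(x,\sigma)$ where $\sigma$ is a $(t,N)$-Frostman probability measure with $\sigma(E_x)=1$. These pairs form a Borel set, so their projection to $K$ is analytic.

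Suppose the theorem fails. By Frostman's lemma, this projection has positive $\mathcal H^s$ measure for some rational $t\in(n-s,n-1]$ and some integer $N$. Apply (F1), the Jankov–von Neumann selection theorem and Lusin's theorem. We obtain a compact $K_1\subset K$ such that $\mu_0=\mathcal H^s|_{K_1}$ is nonzero and $s$-Frostman, together with a weakly continuous choice $x\mapsto\sigma_x$ of such measures on $K_1$.

Fix $x_0\in K_1$ with arbitrarily small good radii, and put $\sigma=\sigma_{x_0}$. Fix a small $\delta>0$. Let $\mu$ be the blow-up of $\mu_0$ at $x_0$ at a good radius $r$, and relabel the measures $\sigma_x$ by the rescaled points.

Cut $[-1,1]$ into $O(1/\delta)$ intervals of length at most $\delta$. Cauchy–Schwarz gives an absolute $c_0>0$ with
$$\iint\phi_\delta((x-y)\cdot\theta)\,d\mu(y)\,d\mu(x)\ge c_0\qquad(\theta\in S).$$
The functions $\theta\mapsto\phi_\delta(v\cdot\theta)$, $|v|\le2$, form a compact subset of $C(S)$. So if $r$ is small enough, their integrals against $\sigma_x$ and $\sigma$ differ by at most $c_0/2$, for all $x\in\operatorname{spt}\mu$. Therefore
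$$\iiint\phi_\delta((x-y)\cdot\theta)\,d\sigma_x(\theta)\,d\mu(y)\,d\mu(x)\ge c_0/2.$$

As in [DGO], we pass to a bipartite configuration. Partition $\operatorname{spt}\mu$ into finitely many Borel pieces, so small that pairs in a common piece contribute at most $c_0/4$. Assign each piece at random to one of two classes, take a favourable assignment, and use inner regularity. We get disjoint compact sets $F,G\subset\operatorname{spt}\mu$ with
$$\int_F\int R_\delta(\mu|_G)(\theta,x\cdot\theta)\,d\sigma_x(\theta)\,d\mu(x)\ge c_0/20.\tag{3.3}$$

For $x\in F$ and $\sigma_x$-almost every $\theta$, the hyperplane $x+\theta^\perp$ misses $G$. Hence $R_{\delta'}(\mu|_G)(\theta,x\cdot\theta)\to0$ as $\delta'\to0$. By Fatou's lemma and Proposition 3.1, the left side of (3.3) is $O(\delta^\epsilon)$, uniformly in $r$. For small $\delta$ this is a contradiction. $\square$

**Proof of Theorem 1.** The lower bound is Máthé's, and the upper bound for $n=2$ is (F4). Let $n\ge3$ and $\dim A>n/2$. Put $k=\lfloor n/2\rfloor+1$, choose $n/2<s<\min(k,\dim A)$, and take $K\subset A$ from (F1).

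By Theorem 3, there is a Borel set $X\subset K$ of full $\mathcal H^s$ measure on which $\dim E_x\le n-s$. If $X$ lies in a $k$-plane, (F4) gives a right angle. Otherwise, since $s>n-s$, (R1) gives $x\in X$ with
$$\dim\pi_x(K\setminus\{x\})>n-s\ge\dim E_x.$$
Choose $z\in K\setminus\{x\}$ with $\pi_x(z)\notin E_x$. Then some $y\in K\setminus\{x\}$ satisfies $(y-x)\perp(z-x)$. $\square$

## 4. Counting angles on the sphere

From now on $n\ge4$. Let $\tau$ be a probability measure with compact support $\Gamma$, contained either in $(0,\pi/2)$ or in $(\pi/2,\pi)$. For a single prescribed angle, $\tau$ is a point mass.

Fix an even smooth $h\ge0$, supported in $[-2,2]$ and positive on $[-1,1]$, with $\int h=1$. Put $h_\delta=\delta^{-1}h(\cdot/\delta)$ and $\tau_\delta=\tau*h_\delta$. We only consider $\delta$ so small that $\tau_\delta$ is supported in a fixed compact interval $I$ avoiding $0,\pi/2,\pi$. For finite measures on $S$, define the symmetric form
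$$\Lambda_\delta(\kappa,\sigma)=\iint\tau_\delta(\angle(u,v))\,d\kappa(u)\,d\sigma(v).$$

Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$. The Funk–Hecke formula gives
$$\Lambda_\delta(\kappa,\sigma)=\sum_l\Big(\int\tau_\delta Z_l\Big)\langle\Pi_l\kappa,\Pi_l\sigma\rangle.\tag{4.1}$$
Here $Z_l(\gamma)=c_n\sin^{n-2}\gamma\;P_l(\cos\gamma)$, and $P_l$ is the Gegenbauer polynomial of index $(n-2)/2$, normalised by $P_l(1)=1$.

The next lemma is a spherical form of the Mattila–Sjölin argument (see [Ma2]).

**Lemma 4.1.** *Let $0<p,q\le n-1$ and $p+q>n$. Let $\kappa$ be $(p,N)$-Frostman and $\sigma$ be $(q,N)$-Frostman.*

(a) *The limit $\Lambda_0(\kappa,\sigma)=\lim_{\delta\to0}\Lambda_\delta(\kappa,\sigma)$ exists, and $|\Lambda_\delta(\kappa,\sigma)-\Lambda_0(\kappa,\sigma)|\le C_N\delta^\epsilon$ for some $\epsilon=\epsilon(n,p,q)>0$.*

(b) *If $0\le\kappa_i\le\kappa$, $\|\kappa-\kappa_i\|\to0$ and $\Lambda_0(\kappa_i,\sigma)=0$ for all $i$, then $\Lambda_0(\kappa,\sigma)=0$.*

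(c) *If $\kappa,\sigma$ are concentrated on a Borel set in which no two points make an angle in $\Gamma$, then $\Lambda_0(\kappa,\sigma)=0$.*

*Proof.* On $I$ we have the classical bounds $|Z_l|\lesssim(1+l)^{-(n-2)/2}$ and $|Z_l'|\lesssim(1+l)^{1-(n-2)/2}$. Integrating the heat kernel at time $L^{-2}$ against $\kappa\times\kappa$ gives $\sum_{l\le L}\|\Pi_l\kappa\|_2^2\lesssim L^{n-1-p}$. The same holds for $\sigma$ with exponent $q$.

So for $\delta'<\delta$, the terms $1+l\sim L$ in (4.1) contribute
$$O\big(\min(1,\delta L)\,L^{(n-p-q)/2}\big)$$
to $|\Lambda_\delta-\Lambda_{\delta'}|$. Summing over dyadic $L$ proves (a).

In (b), part (a) gives $\Lambda_\delta(\kappa_i,\sigma)\le C_N\delta^\epsilon$. Let $i\to\infty$ and then $\delta\to0$.

In (c), restrict both measures to a compact subset of the given set. Then $\Lambda_\delta$ vanishes for small $\delta$. Now apply (b) in each variable. $\square$

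For $p,q$ as above, say that a $q$-Frostman measure $\sigma$ **$p$-annihilates** a finite measure $D$ on $S$ if $\Lambda_0(\kappa,\sigma)=0$ for every $p$-Frostman $\kappa\ll D$.

**Lemma 4.2.** *If there are $p$-Frostman measures $D_i\le D$ with $\|D-D_i\|\to0$ and $\Lambda_0(D_i,\sigma)=0$, then $\sigma$ $p$-annihilates $D$.*

*Proof.* Let $\kappa\ll D$ be $p$-Frostman. The measures $\min(\kappa,MD_i)$ have zero pairing with $\sigma$. They approximate $\kappa$ in norm if we take first $M$ and then $i$ large. Apply Lemma 4.1(b). $\square$

## 5. Direction measures

For the rest of the paper, $\lceil n/2\rceil<s<n/2+1$, and we assume one of the following.

* **(H1)** $s>(n+1)/2$.
* **(H2)** $n\equiv6\pmod8$.
* **(H3)** $n$ is even, and $\tau$ is $d$-Frostman for some $d$ with $n/2+1-s<d<1$.

Put $w(r)=r^{-n/2}e^{-r}$. For an $s$-Frostman measure $\nu$ on $B(0,2)$, define its *direction measure* $D_\nu$ on $S$ by
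$$\int f\,dD_\nu=\iint f(\pi_x(y))\,w(|x-y|)\,d\nu(y)\,d\nu(x).$$
It is invariant under $u\mapsto-u$. For a Borel set $E$ of pairs and $0<\rho<1$, splitting at $|x-y|=\rho$ gives
$$\iint_Ew(|x-y|)\,d\nu\,d\nu\lesssim\rho^{-n/2}(\nu\times\nu)(E)+\rho^{s-n/2}.\tag{5.1}$$
So $D_\nu$ is finite, and $\nu\mapsto D_\nu$ is weakly continuous on measures with a common Frostman constant. In particular, we may approximate $\nu$ by its mollifications.

**Lemma 5.1 (positivity).** *There is $c_1>0$ such that $\Lambda_\delta(D_\nu,D_\nu)\ge c_1$ for every $s$-Frostman probability measure $\nu$ on $\mathbb B$ and all small $\delta$.*

*Proof.* It suffices to prove a uniform bound for smooth probability densities $\nu$ on $B(0,2)$. Let $f$ be the density of $y-x$ under $\nu\times\nu$, so that $\hat f=|\hat\nu|^2$. For $u\in S$ put
$$F(u)=\int_0^\infty f(ru)r^{n/2-1}dr,\qquad G(u)=(2\pi)^{-n/2}\int_0^\infty\hat f(ru)r^{n/2-1}dr.$$
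Then $D_\nu\ge e^{-4}F\,du$. Since $\hat f\ge0$ everywhere and $\hat f\ge1/4$ on $B(0,1/2)$, we have $G\ge c_n>0$.

Let $Y$ be a spherical harmonic of degree $l$. By Bochner's identity [SW, Chapter IV, Theorem 4.1], the distribution $Y(x/|x|)|x|^{-n/2}$ is an eigenfunction of the unitary Fourier transform, with eigenvalue $(-i)^l$. Pairing it with $f$ gives $\Pi_lF=(-1)^{l/2}\Pi_lG$ for even $l$. For odd $l$, both projections vanish. Thus (4.1) yields
$$\Lambda_\delta(F\,du,F\,du)=\Lambda_\delta(G\,du,G\,du)\ge c_n^2\,\Lambda_\delta(du,du)\gtrsim1.\qquad\square$$

Next we show that a small proportion of the pairs cannot carry this lower bound.

**Lemma 5.2.** *Let $\nu$ be an $s$-Frostman probability measure on $\mathbb B$. Then $\sup_\delta\Lambda_\delta(D_\nu,\kappa)\to0$ as $\|\kappa\|\to0$ with $0\le\kappa\le D_\nu$.*

*Proof.* Since $D_\nu$ is even, we may reflect $\tau$ about $\pi/2$ and assume $I\subset(0,\pi/2)$.

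*Step 1: the Fourier transform of a cone.* For $\theta\in S$, define
$$M_\gamma(\theta,\xi)=\int_0^\infty r^{n/2-1}e^{-r}\,\mathbb E\cos(r\xi\cdot u)\,dr,$$
where $u$ is uniformly distributed on $\{u\in S:\angle(u,\theta)=\gamma\}$. Clearly $|M_\gamma|\lesssim1$. Write $M^+_\gamma=\max(M_\gamma,0)$. For continuous $H\ge0$,
$$\int H(\angle(u,\theta))\,dD_\nu(u)\lesssim\iint H(\gamma)M^+_\gamma(\theta,\xi)|\hat\nu(\xi)|^2\,d\xi\,d\gamma.\tag{5.2}$$
For smooth $\nu$, this follows from Parseval's formula and polar coordinates, applied to the integrable kernel $w(|v|)H(\angle(v,\theta))$. The general case follows because mollification does not increase $|\hat\nu|$.

Let $\lambda=|\xi|\ge2$, and let $\psi\in[0,\pi/2]$ be the angle between the lines spanned by $\xi$ and $\theta$. We claim that, uniformly for $\gamma$ in compact subsets of $(0,\pi/2)$,
$$M^+_\gamma(\theta,\xi)\lesssim\lambda^{-n/2}\log\lambda+\frac{\lambda^{1-n/2}}{1+\lambda|\psi+\gamma-\pi/2|},\tag{5.3}$$
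*and that the second term can be omitted when $n\equiv6\pmod8$.*

Put $P=\lambda\cos\psi\cos\gamma$ and $Q=\lambda\sin\psi\sin\gamma$. Then
$$P+Q\sim\lambda,\qquad|P-Q|\sim\lambda|\psi+\gamma-\pi/2|.$$
If $Q\le P/2$, then $|\xi\cdot u|\ge P-Q\gtrsim\lambda$. Integrating in $r$ first gives $|M_\gamma|\lesssim\mathbb E|1+i\xi\cdot u|^{-n/2}\lesssim\lambda^{-n/2}$.

Otherwise $Q\sim\lambda$. We have $\mathbb E\cos(r\xi\cdot u)=\cos(rP)J(rQ)$, where $J$ is the radial profile of the Fourier transform of the uniform probability measure on $S^{n-2}\subset\mathbb R^{n-1}$. The Bessel asymptotics give, for all $v>0$,
$$J(v)=c\,v^{1-n/2}\Big(\cos(v-\varphi)+O\big((1+v)^{-1}\big)\Big),\qquad c>0,\quad\varphi=\frac{(n-2)\pi}4.$$
Consequently,
$$M_\gamma=\frac c2\,Q^{1-n/2}\operatorname{Re}\left[\frac{e^{-i\varphi}}{1-i(Q-P)}+\frac{e^{-i\varphi}}{1-i(Q+P)}\right]+O(\lambda^{-n/2}\log\lambda).$$
This proves (5.3). If $n\equiv6\pmod8$, then $e^{-i\varphi}=-1$ and the main term is negative, which proves the rest of the claim. (A similar sign is exploited for spheres of radius zero over finite fields in [IKLPS].)

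*Step 2: cases (H2) and (H3).* By (5.3), the integral $\int\tau_\delta(\gamma)M_\gamma^+\,d\gamma$ is $O(\lambda^{-n/2}\log\lambda)$ under (H2), and $O(\lambda^{1-d-n/2})$ under (H3). By (F3), each bound is integrable against $|\hat\nu|^2$ over $|\xi|\geq2$. Hence (5.2) gives $\Lambda_\delta(D_\nu,\kappa)\lesssim\|\kappa\|$.

*Step 3: case (H1).* Fix $t$ with $1/2<t<s-n/2$; then $t<1$. Let $\beta\in\pi/2-I$, and take $H=h_\rho(\cdot-\beta)$ with $\rho$ small. Since $(1+v)^{-1}\le v^{t-1}$, (5.3) gives
$$\int H(\gamma)M_\gamma^+\,d\gamma\lesssim\rho^{t-1}\lambda^{t-n/2}.$$
By (5.2) and (F3), uniformly in $\theta$ and $\beta$,
$$D_\nu\{u:|\angle(u,\theta)-\beta|\le\rho\}\lesssim\rho^t.$$
This is trivial for the remaining values of $\rho$. Apply it with the axes $\pm\xi/|\xi|$ and with $\beta=\pi/2-\gamma$. Together with (5.3), it yields
$$\int M_\gamma^+(\theta,\xi)\,dD_\nu(\theta)\lesssim\lambda^{1-t-n/2}\qquad(\gamma\in I).$$

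Now integrate (5.2), with $H=\tau_\delta$, against $\kappa$. Use $M_\gamma^+\lesssim1$ for $|\xi|\le R$, and use $\kappa\le D_\nu$ and (F3) for $|\xi|>R$. For $R\geq 2$ we obtain
$$\Lambda_\delta(D_\nu,\kappa)\lesssim R^n\|\kappa\|+R^{n/2+1-t-s}.$$
The last exponent is less than $1-2t<0$, and the lemma follows. $\square$

## 6. Radial projections with uniform constants

We need a consequence of (R2) that is uniform along a sequence of blow-ups. The treatment of heavy planes uses ideas from [R] and [DORZ], which build on work of Shmerkin.

**Lemma 6.1.** *Let $k\in\{1,\dots,n-1\}$ and $k-1<p<\min(k,s)$. Let $\mu_j$ be $(s,N)$-Frostman probability measures on $\mathbb B$, converging weakly to a measure $\nu$ that vanishes on every $k$-plane. For each $\eta>0$ there is $N'$ such that the following holds for all large $j$. There is a Borel set $G_j$ with $(\mu_j\times\mu_j)(G_j)\ge1-\eta$ for which all the measures*
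$$\kappa_{j,x}=\pi_x\big(w(|x-\cdot|)\,\mathbf 1_{G_j}(x,\cdot)\,\mu_j\big)$$
*are $(p,N')$-Frostman.*

*Moreover, any subsequential weak limit $\kappa^\eta$ of $\int\kappa_{j,x}\,d\mu_j(x)$ is $p$-Frostman, and*
$$\kappa^\eta\le D_\nu,\qquad\|D_\nu-\kappa^\eta\|\to0\quad\text{as }\eta\to0.\tag{6.1}$$

*Proof.* The last assertion follows from the first, (5.1) and the weak continuity of direction measures.

Write $\mu=\mu_j$, $d=\min(k,s)$ and $L=k/(d-k+1)$. For a $k$-plane $V$, let $V_\rho$ be its closed $\rho$-neighbourhood intersected with $\mathbb B$. Constants below are independent of $j$.

*Step 1: planes with large overlap are close.* For $\rho,z\in(0,1]$,
$$\mu(V_\rho\cap V'_\rho)\ge z\quad\Longrightarrow\quad V'_\rho\subset V_{C\rho z^{-L}}.\tag{6.2}$$
To see this, put $\gamma=cz^{1/(d-k+1)}$. For small $c$, the $2\gamma$-neighbourhood of every $(k-1)$-plane has mass less than $z$. If $\rho\ge\gamma$, then (6.2) is trivial for large $C$.

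Otherwise, the projection of $V_\rho\cap V'_\rho$ to $V'$ contains $k+1$ points, each at distance at least $\gamma$ from the affine span of its predecessors. These points are within $2\rho$ of $V$. Every point of $V'\cap B(0,2)$ is an affine combination of them with coefficients $O(\gamma^{-k})$. This proves (6.2).

*Step 2: most points see essentially one heavy plane.* Put $\zeta=1/(20L)$ and $z=\rho^\zeta$. Call $V_\rho$ *heavy* if $\mu(V_\rho)\ge z$. Let $W_\rho(x)$ be the union of all heavy $V_\rho$ containing $x$. We claim that for small $\rho$, and $x$ outside a set of measure at most $4\rho^\zeta$,
$$W_\rho(x)\subset V_{\sqrt\rho}\quad\text{for some }k\text{-plane }V.\tag{6.3}$$

Choose a maximal family of heavy sets $V^i_\rho$ with pairwise intersections of mass at most $z^2/2$. If $\Sigma$ is the sum of their masses, Cauchy–Schwarz gives $\Sigma^2\le\Sigma+\Sigma^2/2$. So the family has at most $2/z$ members. By maximality and (6.2), every heavy $V_\rho$ lies in some $V^i_{\rho'}$, where $\rho'=C\rho z^{-2L}$.

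Discard those intersections $V^i_{\rho'}\cap V^l_{\rho'}$ whose mass is at most $z^3$. Their total mass is at most $4z$. For a remaining point $x$, (6.2) places all the sets $V^l_{\rho'}$ containing $x$ within distance $C\rho z^{-5L}\le\sqrt\rho$ of one plane. This proves (6.3).

*Step 3: combining scales.* Let $\rho_0$ be small and $\rho_i=\rho_0^{2^i}$. Suppose $x$ satisfies (6.3) at every $\rho_i$, $i\ge1$. Each nonempty $W_{\rho_i}(x)$ lies in some $V_{\rho_{i-1}}$ containing $x$. According as this set is heavy or not,
$$W_{\rho_i}(x)\subset W_{\rho_{i-1}}(x)\qquad\text{or}\qquad\mu(W_{\rho_i}(x))\le\rho_{i-1}^\zeta.$$
Hence the $F_\sigma$ set $\mathcal A^*=\{(x,y):y\in\bigcup_{i\ge1}W_{\rho_i}(x)\}$ satisfies
$$(\mu\times\mu)(\mathcal A^*)\le\sup_V\mu(V_{\rho_0})+C\rho_0^\zeta.$$
By compactness, $\limsup_j\sup_V\mu_j(V_{\rho_0})\le\sup_V\nu(V_{2\rho_0})$, and the right side tends to zero with $\rho_0$. Fix $\rho_0$ so that $\mathcal A^*$ has measure at most $\eta/3$ for all large $j$.

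We record that
$$r\le\rho_1,\quad\mu(V_r)\ge r^{\zeta/2}\quad\Longrightarrow\quad V_r\times V_r\subset\mathcal A^*.\tag{6.4}$$
Indeed, if $\rho_{i+1}<r\le\rho_i$, then $V_{\rho_i}$ is heavy.

*Step 4: applying (R2).* Partition $\mathbb B$ by cubes of side $\ell$. Retain the ordered pairs of cubes that are at distance at least $\ell$ and both have mass at least $\ell^{n+1}$. This discards $\mu\times\mu$ measure $O(\ell+\ell^d)$. Fix $\ell$ so that this is at most $\eta/3$.

For each retained pair, apply (R2) to the two normalised restrictions of $\mu$, at every dyadic $\delta\le\delta_0$, with
$$\epsilon_0=(d-p)/2,\qquad r=\delta^{\epsilon_0},\qquad\eta_0=\epsilon_0\zeta/4.$$
The neighbourhoods defining $\mathcal A$ have $\mu$-mass at least $\ell^{n+1}r^{\zeta/4}/2$. So for small $\delta_0$, (6.4) gives $\mathcal A\cap\mathbb B^2\subset\mathcal A^*$. Also for small $\delta_0$, the union of all the sets $\mathcal B$ has measure at most $\eta/3$.

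Let $G_j$ be the union of the retained products of cubes, restricted to the supports of the corresponding measures, with $\mathcal A^*$ and all the sets $\mathcal B$ removed. Then
$$\mu\{y\in T:(x,y)\in G_j\}\lesssim\delta^{d-2\epsilon_0}=\delta^p$$
for every $x$, every dyadic $\delta\le\delta_0$ and every $\delta$-tube $T$ through $x$. The weight $w(|x-y|)$ is bounded on $G_j$, so this is the required Frostman estimate. $\square$

## 7. Proof of Theorem 2

By (F4) we may assume $n\ge4$, and by Theorem 1 we may disregard the right angle. Suppose one of the three assertions fails. Choose $s<\dim A$ in the range fixed in Section 5, and take a compact $K\subset A$ and $\mu=\mathcal H^s|_K$ from (F1). After scaling, $K\subset\mathbb B$.

In parts 1 and 2, let $\tau$ be the point mass at a missing angle, taking $s>(n+1)/2$ in part 1. In part 3, take $s$ close to $\dim A$, and obtain $\tau$ by applying Frostman's lemma to the $G_\delta$ set of angles missed by $K$. In each case one of (H1)–(H3) holds, and $K$ contains no angle in $\Gamma=\operatorname{spt}\tau$.

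Put $m=\lceil n/2\rceil$. Choose exponents $a\le b$ with $a+b>n$ as follows:
$$n/2<a=b<m\quad(n\text{ odd}),\qquad m-1<a<m<b<s\quad(n\text{ even}).$$

A *tangent* at $x$ is a weak limit of blow-ups $\mu_{x,r_j}$ along good radii $r_j\to0$. Tangents exist at almost every point, and they are $s$-Frostman probability measures.

For $p\in\{a,b\}$, call a measure *$p$-admissible* if it vanishes on every $\lceil p\rceil$-plane. Since $s>m$, every tangent is $a$-admissible. The measure $\mu$ is $b$-admissible: this is automatic for odd $n$, and follows from (F4) for even $n$.

The next lemma is our form of tightness. Its density argument is of the kind introduced by Preiss for tangent measures (see [Ma1, Chapter 14]).

**Lemma 7.1.** *Let $(p,q)$ be $(a,b)$ or $(b,a)$. The following holds for $\mu$-almost every $x_0$. If a $q$-Frostman measure $\sigma$ $p$-annihilates $\pi_{x_0}\mu$, then it $p$-annihilates $D_\nu$ for every $p$-admissible tangent $\nu$ at $x_0$.*

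*Proof.* For each integer $N$, the $(q,N)$-Frostman measures on $S$ form a compact metrizable space in the weak topology. For $O$ in a countable base of this space, put
$$X_{N,O}=\{x\in K:\text{some }\sigma'\in O\ p\text{-annihilates }\pi_x\mu\}.$$
By (F2), almost every $x_0$ is a density point of every set $X_{N,O}$ to which it belongs. Fix such an $x_0$. Let $\sigma$ and $\nu=\lim\mu_j$ be as in the statement, where $\mu_j=\mu_{x_0,r_j}$ and $\sigma$ is $(q,N)$-Frostman.

Fix $\eta>0$, and take $N'$, $\kappa_{j,x}$ and $\kappa^\eta$ from Lemma 6.1 with $k=\lceil p\rceil$. Next fix $\delta$. Choose a basic neighbourhood $O$ of $\sigma$ so small that
$$|\Lambda_\delta(\kappa,\sigma')-\Lambda_\delta(\kappa,\sigma)|\le\delta$$
for all $\sigma'\in O$ and all $(p,N')$-Frostman $\kappa$.

Homotheties preserve directions, so $\kappa_{j,x}\ll\pi_{x_0+r_jx}\mu$. If $x_0+r_jx\in X_{N,O}$, Lemma 4.1(a) therefore gives
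$$\Lambda_\delta(\kappa_{j,x},\sigma)\le C_{N,N'}\delta^\epsilon+\delta.$$
Since $x_0$ is a density point of $X_{N,O}$, the Borel set of $x$ satisfying this inequality has $\mu_j$ measure tending to 1. On its complement, the left side is bounded independently of $j$.

Integrating in $x$ and passing to the limit gives $\Lambda_\delta(\kappa^\eta,\sigma)\le C_{N,N'}\delta^\epsilon+\delta$. Letting $\delta\to0$, we get $\Lambda_0(\kappa^\eta,\sigma)=0$. Now apply (6.1) and Lemma 4.2. $\square$

**Step A: the first application of tightness.** For $x\in K$, no two points of $\pi_x(K\setminus\{x\})$ make an angle in $\Gamma$. By Lemma 4.1(c), every $b$-Frostman $\sigma\ll\pi_x\mu$ therefore $a$-annihilates $\pi_x\mu$. By Lemma 7.1, for almost every $x$ and every tangent $\nu$ at $x$,
$$\Lambda_0(\kappa,\sigma)=0\quad\text{for all }a\text{-Frostman }\kappa\ll D_\nu\text{ and all }b\text{-Frostman }\sigma\ll\pi_x\mu.\tag{7.1}$$

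**Step B: at almost every point, every tangent is $b$-admissible.** There is nothing to prove for odd $n$, so let $n=2m$.

Choose $\beta>0$ with $I\subset[4\beta,\pi-4\beta]$. For a linear subspace $W$ of dimension $m+1$, let $U_\beta(W)\subset S$ be the open angular $\beta$-neighbourhood of $W\cap S$. Fix a finite family $\mathcal W$ of such subspaces so that every $W\cap S$ is at angular Hausdorff distance less than $\beta$ from $W'\cap S$ for some $W'\in\mathcal W$. Put
$$Y_{W'}=\{x\in K:\pi_x\mu(U_\beta(W'))=0\}.$$

Almost every $x_0$ has the following three properties.

* It satisfies (7.1).
* It is a density point of each $Y_{W'}$, $W'\in\mathcal W$, to which it belongs.
* The measure $\pi_{x_0}\mu$ is absolutely continuous with respect to a countable sum of $b$-Frostman measures $\sigma\ll\pi_{x_0}\mu$.

The third property follows from Lemma 6.1, applied to the constant sequence $\mu/\|\mu\|$ with $\eta=1/2,1/3,\dots$

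Suppose that a tangent $\nu=\lim\mu_j$ at such a point gives positive mass to an $(m+1)$-plane $V$, parallel to the subspace $W$. Let $\omega$ be surface measure on $W\cap S$. We first show that $\omega\ll D_\nu$.

Mollify $\nu|_V$ within $V\cong\mathbb R^{m+1}$ to get a density $g$, and put $\tilde g(v)=g(-v)$. The direction measure of $g$ with weight $r^{-m}=r^{-n/2}$ has density
$$\int_0^\infty(g*\tilde g)(ru)\,dr=\frac12\int_{u^\perp}\Big(\int_{\mathbb R}g(v+ru)\,dr\Big)^2dv\gtrsim\nu(V)^2$$
with respect to $\omega$. Here $u^\perp$ is taken in $\mathbb R^{m+1}$, and the last step is Cauchy–Schwarz. Passing to the limit gives $D_\nu\gtrsim\nu(V)^2\omega$.

The measure $\omega$ is $a$-Frostman. So (7.1) gives $\Lambda_0(\omega,\sigma)=0$ for every $b$-Frostman $\sigma\ll\pi_{x_0}\mu$.

On the other hand, let $\theta\in U_{2\beta}(W)$. Its projection to $W$ has length at least $\cos2\beta$, whereas $|\cos\gamma|\le\cos4\beta$ on $I$. Hence the distribution of $\angle(u,\theta)$ under $d\omega(u)$ has density bounded below on $I$, uniformly in $\theta$. It follows that
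$$\Lambda_0(\omega,\sigma)\gtrsim\sigma(U_{2\beta}(W)).$$
By the third property, $\pi_{x_0}\mu(U_{2\beta}(W))=0$.

Choose $W'\in\mathcal W$ close to $W$ as above. Then $x_0\in Y_{W'}$. By the density property, the open set
$$\{(x,y):x\ne y,\ \pi_x(y)\in U_\beta(W')\}$$
has $\mu_j\times\mu_j$ measure tending to zero. So it is $\nu\times\nu$ null. But it contains all pairs of distinct points of $V$, and these have measure $\nu(V)^2>0$. This contradiction proves Step B.

**Step C: the second application of tightness.** Fix a point $x$ that has a tangent $\nu$ and satisfies the conclusions of Lemma 7.1 and Steps A and B. Since $\nu$ is $b$-admissible, (6.1) provides $b$-Frostman measures $D_i\le D_\nu$ with $\|D_\nu-D_i\|\to0$.

Each $D_i$ is also $a$-Frostman, so (7.1) says that $D_i$ $b$-annihilates $\pi_x\mu$. By Lemma 7.1 with $(p,q)=(b,a)$, it $b$-annihilates $D_\nu$. In particular, $\Lambda_0(D_i,D_i)=0$.

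By Lemma 5.1,
$$c_1\le\Lambda_\delta(D_\nu,D_\nu)\le\Lambda_\delta(D_i,D_i)+2\Lambda_\delta(D_\nu,D_\nu-D_i).$$
By Lemma 5.2, we can fix $i$ so that the last term is at most $c_1/2$ for all small $\delta$. Letting $\delta\to0$ gives $c_1\le c_1/2$. This contradiction proves Theorem 2. $\square$
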